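\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\lfp}{\mathbf{lfp}}
\DeclareMathOperator{\gfp}{\mathbf{gfp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Strat}{\mathrm{Strat}}
\newcommand{\N}{\mathbb N}
\newcommand{\Sinf}{\mathbb S^{\infty}}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Sup}{\bigsqcup}
\newcommand{\Inf}{\bigsqcap}
\newcommand{\ext}[1]{[\![#1]\!]}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\tup}[1]{\mathbf{#1}}
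\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}\ }

\title{Sums of Strategies for Fixed-Point Logic without Absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Semiring provenance evaluates logical formulae in commutative semirings, and explains the result as a sum over evaluation strategies. For the fixed-point logic LFP, with arbitrary alternation of least and greatest fixed points, Dannert, Grädel, Naaf, and Tannen proved such a sum-of-strategies theorem for semirings that are absorptive and fully continuous.

We remove the assumption of absorption and determine exactly in which naturally ordered semirings the theorem holds. It holds for all of LFP if, and only if, it holds for unnested least fixed points and for the greatest solutions of the two equations $y=ay+b$ and $y=ay^2$. This covers every fully continuous semiring, as well as the extended non-negative reals. It does not cover every fully chain-complete semiring.

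We also characterize the semirings in which all fixed-point iterations close by stage $\omega$. They again include all fully continuous semirings, which answers a question of the same authors. Finally, for absorptive semirings we give a closed form that reduces alternating fixed points to Boolean parity games.
\end{abstract}

\section{Introduction}

In semiring provenance \cite{GKT}, the atomic facts of a finite structure carry values from a commutative semiring $K$. Disjunctions are read as sums and conjunctions as products, so that a sentence $\psi$ receives a value $\pi\ext\psi\in K$. The meaning of this value comes from the model-checking game for $\psi$. Each strategy of the Verifier is valued by the product of the facts it uses, and a \emph{sum-of-strategies theorem} says that $\pi\ext\psi$ is the sum of these values.

\para{Strategies for fixed points.}
For Datalog, and for formulae with only least fixed points, such a theorem holds in all $\omega$-continuous semirings \cite{GKT,GT}. Greatest fixed points are harder, because their strategies can be infinite. The central result of Dannert, Grädel, Naaf, and Tannen \cite{DGNT} is a sum-of-strategies theorem for full LFP under two assumptions. The semiring must be \emph{fully continuous}, so that its operations preserve suprema and infima of chains, and \emph{absorptive}, so that $1+a=1$. The later theorems of this kind for polynomial systems \cite{Naaf} and for Büchi games \cite{GLN} make the same assumptions. Absorption excludes every semiring that counts, as well as formal power series and Why-provenance. Values of LFP-formulae exist in these semirings, but examples in \cite{DGNT} suggest that they do not reflect strategies.

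\para{Removing absorption.}
We show that they do, once infinite strategies are valued correctly. An infinite winning play must contribute the greatest element $\top$, which is the value of $[\gfp Rx.\,Rx](u)$. A fact of value $a$ that is used infinitely often must contribute the greatest solution $a^\infty$ of $y=ay$. In absorptive, fully continuous semirings, these are the values used in \cite{DGNT}. With them, the theorem holds in \emph{every} fully continuous semiring, and finite strategies are counted with their exact multiplicities.

\para{The exact range of the theorem.}
Full continuity is not needed either. Our main result, Theorem~\ref{thm:main}, says that a naturally ordered semiring satisfies the sum-of-strategies theorem for LFP if, and only if, it satisfies it for unnested least fixed points, the powers $a^\infty$ exist, and
\[
a^\infty\cdot a^\infty=a^\infty,\qquad\qquad g\le ag+b\ \Longrightarrow\ g\le a^*b+a^\infty ,
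\]
where $a^*=1+a+a^2+\cdots$. The algebraic core of the proof is that this \emph{linear} coinduction rule implies a coinduction rule for all algebraic functions, even when addition is not idempotent (Sect.~\ref{sec:coind}). We can then add the cycles of a game one variable at a time (Sect.~\ref{sec:games}). One might hope that the theorem holds whenever the semantics is defined. Example~\ref{ex:gcd} shows that this is false.

\para{Closure ordinals.}
It is shown in \cite{DGNT} that fixed-point iterations in absorptive, fully continuous semirings close by stage $\omega$, and it is left open whether $\omega$-chains suffice in general. We give a necessary and sufficient condition in Sect.~\ref{sec:closure}. The answer is positive for fully continuous semirings and negative for fully chain-complete ones.

\para{Computing provenance values.}
In the absorptive case we also sharpen the conclusion of the theorem. The sum over all strategies is obtained by evaluating the Boolean winning condition in a distributive lattice and then applying the equations of the game $n$ times, where $n$ is the number of positions (Sect.~\ref{sec:closed}). This extends Naaf's closed form for a single fixed point \cite{Naaf} to arbitrary alternation.

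\section{Preliminaries: Semirings and Fixed-Point Semantics}

All semirings are commutative and \emph{naturally ordered}: the relation $a\le b$, defined by $a+c=b$ for some $c$, is a partial order. Both operations are then monotone. A semiring is \emph{fully chain-complete} if every chain has a supremum and an infimum. It is \emph{fully continuous} if, in addition, both operations preserve suprema and infima of non-empty chains in each argument. It is \emph{$\omega$-continuous} if suprema of ascending $\omega$-chains exist and are preserved. The sum of an infinite family is the supremum of its finite subsums, if this exists.

For a monotone map $F$ on a partial order, $\lfp F$ denotes the least $y$ with $F(y)\le y$, and $\gfp F$ the greatest $y$ with $y\le F(y)$. If they exist, they are fixed points. Over fully chain-complete semirings they always exist and are reached by transfinite iteration.

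We use the semantics of \cite{DGNT}. Let $A$ be a finite non-empty universe. A \emph{$K$-interpretation} $\pi$ maps the literals over $A$ and a finite relational vocabulary to $K$, with equalities and inequalities mapped to their truth values $0,1$. Formulae are in negation normal form and may contain elements of $A$. We evaluate $\lor,\exists$ by sums and $\land,\forall$ by products. A formula $\vartheta(R,\tup x)$, positive in the $k$-ary symbol $R$, defines the monotone \emph{update operator}
\[
F(g)(\tup b)=\pi[R\mapsto g]\ext{\vartheta(R,\tup b)}\qquad\text{on functions } g\colon A^k\to K .
\]
The formulae $[\lfp R\tup x.\,\vartheta](\tup a)$ and $[\gfp R\tup x.\,\vartheta](\tup a)$ have the values $(\lfp F)(\tup a)$ and $(\gfp F)(\tup a)$, provided these exist.

The formula $[\gfp Rx.\,Rx](u)$ has a value only if $K$ has a greatest element $\top$, so we assume this throughout. Then $\top+\top=\top\cdot\top=\top$. Hence $K\top=\{a\top : a\in K\}$ is an absorptive semiring with unit $\top$, and $a\mapsto a\top$ is a homomorphism onto it. For $a\in K$ and $c\in K\top$ we have $a\le a\top$, $c+c=c$, and $ac\le c$. We use these facts without comment.

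\begin{lemma}\label{lem:ideal}
\begin{enumerate}
\item For $a\in K$ and $c\in K\top$, the sum $a+c$ is the supremum of $a$ and $c$.
\item For $p_1,\dots,p_r\in K$ and $c_1,\dots,c_r\in K\top$,
\[
\prod_j(p_j+c_j)=\prod_jp_j+\sum_ic_i\prod_{j\ne i}(p_j+c_j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $a,c\le z$, write $z=c+w$. Then $a+c\le z+c=z$. In (2), both sides expand to the same terms. The term $\prod_jp_j$ occurs once on each side. All others lie in $K\top$, so their multiplicities do not matter.
\end{proof}

\section{Admissible Semirings}\label{sec:adm}

We define the \emph{infinitary power} of $a\in K$ as $a^\infty=\gfp(y\mapsto ay)$. If it exists, then $a^\infty\top$ is also a fixed point of this map. Hence $a^\infty\in K\top$, and $a^\infty=a^na^\infty\le a^n\top$ for all $n\in\N$. Note that $0^\infty=0$ and $1^\infty=\top$. We further put $a^*=\sum_{n\in\N}a^n$. In particular, $1^*=1+1+\cdots$.

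\begin{definition}
A semiring $K$ with greatest element is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] For every polynomial map $H\colon K^n\to K^n$, the supremum $\Sup_kH^k(0)$ exists and is a fixed point of $H$.
\item[(A2)] For every $a$, the power $a^\infty$ exists and $a^\infty a^\infty=a^\infty$.
\item[(A3)] If $g\le ag+b$, then $g\le a^*b+a^\infty$.
\end{itemize}
\end{definition}

The supremum in (A1) is $\lfp H$. Adding to $H$ one more component, given by a polynomial $P$ in the old ones, shows that
\begin{equation}\label{eq:cont}
P(\lfp H)=\Sup_kP(H^k(0)).
\end{equation}
This also applies to several maps placed side by side, and it is the only continuity that our main proof uses. For instance, $a^*$ exists, $a^*=1+aa^*$, and $a^*b=\lfp(y\mapsto ay+b)$.

Admissibility is often easiest to verify through the following condition.
\begin{itemize}
\item[(A4)] For all $a,b,c$, the power $a^\infty$ exists and $b+ca^\infty=\Inf_n(b+ca^n\top)$.
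\end{itemize}

\begin{proposition}\label{prop:fc}
Every fully continuous semiring satisfies \textup{(A1)} and \textup{(A4)}. Every semiring that satisfies \textup{(A1)} and \textup{(A4)} is admissible.
\end{proposition}

\begin{proof}
In a fully continuous semiring, (A1) is Kleene's Fixed-Point Theorem. The element $e=\Inf_na^n\top$ satisfies $ae=e$, and $g\le ag$ implies $g\le a^n\top$ for all $n$. So $e=a^\infty$, and (A4) follows by continuity.

Now assume (A1) and (A4). Then $a^\infty a^\infty=\Inf_na^\infty a^n\top=a^\infty$. If $g\le ag+b$, induction gives $g\le a^*b+a^n\top$ for all $n$, and hence $g\le a^*b+a^\infty$.
\end{proof}

\begin{example}\label{ex:adm}
The semiring $\N^\infty=\N\cup\{\infty\}$, the power series $\N^\infty\ext X$, and all finite semirings are fully continuous, hence admissible. The semiring $([0,\infty],+,\cdot)$ is not fully continuous, since $\infty\cdot\inf_n\frac1n=0$. But it is $\omega$-continuous, and (A4) holds because $a^n\top$ is constant for $n\ge1$. The same applies to $(\mathbb R\cup\{\pm\infty\},\max,+)$.

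In an absorptive semiring, (A1) is automatic by a standard argument (cf.\ \cite{Naaf}). The stage $H^k(0)$ is the sum over the derivation trees with at most $k$ levels. A tree that repeats a variable on a branch is absorbed by a smaller one, so $H^n(0)$ is a fixed point. If the order is total and the powers $a^\infty$ exist, then (A3) holds as well, since $g\le ag+b$ means $g\le ag$ or $g\le b$.
\end{example}

\begin{lemma}[Infinitary Power]\label{lem:pow}
In an admissible semiring, $a\mapsto a^\infty$ is monotone, and
\[
(a\top)^\infty=(a^\infty)^\infty=a^\infty,\qquad (ab)^\infty=a^\infty b^\infty,\qquad (a+b)^\infty=a^\infty+b^\infty .
\]
Moreover, if $c\in K\top$ and $g\le ag+c$, then $g\le c+a^\infty$.
\end{lemma}

\begin{proof}
If $a\le b\top$, then $a^\infty=aa^\infty\le ba^\infty$, so $a^\infty\le b^\infty$. This gives monotonicity and $(a\top)^\infty=a^\infty$. With (A2) it also gives $(ab)^\infty=(ab)^\infty(ab)^\infty\le a^\infty b^\infty$. The converse holds because $a^\infty b^\infty$ is fixed under multiplication by $ab$. Further, $(a^\infty)^\infty\le a^\infty\top=a^\infty$, and (A2) gives the converse.

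The last statement follows from (A3), as $a^*c\le c$. Apply it twice to $e=(a+b)^\infty$. From $e=ae+be$ we get $e\le be+a^\infty$, and then $e\le a^\infty+b^\infty$. The converse follows from monotonicity.
\end{proof}

\para{Generalized absorptive polynomials.}
We recall the semiring $\Sinf[X]$ over a finite set $X$ of tokens \cite{GT,DGNT}. Monomials are maps $m\colon X\to\N^\infty$, and $m$ \emph{absorbs} $m'$ if $m(x)\le m'(x)$ for all $x$. By Dickson's Lemma, every set of monomials contains a finite antichain that absorbs the whole set. The elements of $\Sinf[X]$ are these antichains, written as sums. Thus every sum in $\Sinf[X]$ equals one of its finite subsums, and every ascending sequence stabilizes. The semiring $\Sinf[X]$ is absorptive and fully continuous \cite{DGNT}.

For admissible $K$, a valuation $\alpha\colon X\to K$, and $P\in\Sinf[X]$, let
\[
\ev P_\alpha=\top\cdot\sum_{m\in P}\prod_{x\in X}\alpha(x)^{m(x)} .
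\]
By (A2) and Lemma~\ref{lem:pow}, this is a homomorphism $\Sinf[X]\to K\top$ that commutes with infinitary powers. It is monotone in $\alpha$ and depends only on the elements $\alpha(x)\top$. For a further token $x$, write $P[Q]$ for the result of substituting $Q\in\Sinf[X]$ for $x$ in $P\in\Sinf[X\cup\{x\}]$, and $\alpha[y]$ for the extension of $\alpha$ by $x\mapsto y$. It follows that
\begin{equation}\label{eq:subst}
\ev{P[Q]}_\alpha=\ev P_{\alpha[y]}\qquad\text{whenever } y\top=\ev Q_\alpha ,
\end{equation}
and likewise for tuples of tokens.

\section{Algebraic Functions and Coinduction}\label{sec:coind}

In this section $K$ is admissible. Let $H_{\tup y}\colon K^n\to K^n$ be a polynomial map whose coefficients are polynomials in parameters $\tup y=(y_1,\dots,y_r)$. Fix indices $v_1,\dots,v_r\le n$ and write $Z_{\tup v}=(Z_{v_1},\dots,Z_{v_r})$ for $Z\in K^n$. We call the monotone function
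\[
f\colon K^r\to K^r,\qquad f(\tup y)=(\lfp H_{\tup y})_{\tup v},
\]
\emph{algebraic}. Its least fixed point is found in the usual way, from the polynomial map $\widehat H(Z)=H_{Z_{\tup v}}(Z)$.

\begin{lemma}\label{lem:lfp}
Let $\tup p=(\lfp\widehat H)_{\tup v}$. Then $\tup p=\lfp f$ and $\lfp\widehat H=\lfp H_{\tup p}$. Moreover, $\widehat H^k(0)_{\tup v}\le f^{k+1}(0)$ for all $k$.
\end{lemma}

\begin{proof}
Since $\lfp\widehat H$ is a fixed point of $H_{\tup p}$, we have $\lfp H_{\tup p}\le\lfp\widehat H$, and so $f(\tup p)\le\tup p$. Let $f(\tup z)\le\tup z$ and $Z=\lfp H_{\tup z}$. Then $\widehat H(Z)=H_{f(\tup z)}(Z)\le Z$. Hence $\lfp\widehat H\le Z$ and $\tup p\le f(\tup z)\le\tup z$. This proves the first claim, and $\tup z=\tup p$ gives the second.

For the last claim it suffices to show $\widehat H^k(0)\le\lfp H_{f^k(0)}$. If this holds for $k$, then $\widehat H^k(0)_{\tup v}\le f^{k+1}(0)$, and so $\widehat H^{k+1}(0)\le H_{f^{k+1}(0)}(\lfp H_{f^k(0)})\le\lfp H_{f^{k+1}(0)}$.
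\end{proof}

We now turn to greatest fixed points, for $r=1$. The \emph{approximants} of $f$ are the formal polynomials $f_k=H_y^k(0)_{v_1}\in K[y]$, so that $f(y)=\Sup_kf_k(y)$.

\begin{lemma}[Coinduction Lemma]\label{lem:coind}
Let $f\colon K\to K$ be algebraic, with approximants $f_k=\sum_nc_{kn}y^n$. Let $a\in K\top$ satisfy $c_{kn}\le a$ for all $k$ and all $n\ge1$. Then $g\le f(g)$ implies $g\le\lfp f+a^\infty$.
\end{lemma}

\begin{proof}
Let $p=\lfp f$ and $e=a^\infty$. After some preparation, we prove the bound up to a factor $1^*$, and then remove this factor.

\para{Divided differences.}
Let $Z,U$ be tuples of indeterminates. The terms of $H_{y+z}(Z+zU)$ that do not contain $z$ make up $H_y(Z)$. So there is a polynomial map $H'$ with
\[
H_{y+z}(Z+zU)=H_y(Z)+zH'_{y,z}(Z,U).
\]
Iterate the map $(Z,U)\mapsto(H_y(Z),H'_{y,z}(Z,U))$ from $0$. By induction, its $k$-th stage $(Z,U)$ satisfies $H^k_{y+z}(0)=Z+zU$. The component $D_k=U_{v_1}$ of this stage therefore satisfies $f_k(y+z)=f_k(y)+zD_k(y,z)$ in $K[y,z]$. Comparing coefficients gives
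\[
D_k(y,z)=\sum_{n\ge1}c_{kn}\sum_{i<n}y^i(y+z)^{n-1-i}.
\]
By (A1) and \eqref{eq:cont}, $D(y,z)=\Sup_kD_k(y,z)$ exists for all $y,z\in K$, and
\[
f(y+z)=f(y)+zD(y,z).
\]
Put $b=f(0)$ and $q(z)=D(0,z)=\Sup_k\sum_{n\ge1}c_{kn}z^{n-1}$. Then $f(z)=b+zq(z)$. The function $q$ is monotone and bounded by $a$, so $q(z)^\infty\le e$. Estimating term by term, we obtain
\begin{align}
D(y,z)&\le1^*q(y+z),\label{eq:D}\\
q(uz+e)&\le uq(z)+e\qquad\text{whenever } 1\le u=u^2.\label{eq:q}
\end{align}
Every element $u=1^*t^*$ satisfies $1\le u=u^2$. Indeed, by \eqref{eq:cont}, $u^2$ is the supremum of the elements $(k\sum_{i<k}t^i)^2\le k^3\sum_{i<2k}t^i\le u$. For $t=0$ we get $1^*1^*=1^*$, and hence also $1^*+1^*=1^*$.

\para{Passing to a fixed point.}
Write $f(g)=g+\delta$. The function $z\mapsto\delta+zD(g,z)$ is algebraic, so it has a fixed point $z$ by Lemma~\ref{lem:lfp}. Then $f(g+z)=g+\delta+zD(g,z)=g+z$. Replacing $g$ by $g+z$, we may assume that $g=f(g)$. In particular $p\le g$, so $g=p+d$ for some $d$.

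\para{A bound up to multiplicities.}
Let $t=q(p)$. Then $p=b+tp$, and hence $t^*b\le p$. Let $u=1^*q(g)^*$. Applying (A3) to $g=b+q(g)g$ gives $g\le ub+e\le up+e$. By \eqref{eq:q}, $q(g)\le ut+e$. Therefore
\[
u=1^*+q(g)u\le tu+1^*+e .
\]
A second application of (A3) gives $u\le1^*t^*+e$. Thus $g\le ub+e\le1^*p+e$, and \eqref{eq:q} yields
\begin{equation}\label{eq:qg}
q(g)\le1^*t+e .
\end{equation}

\para{Removing the multiplicities.}
Let $w=1^*td+e$, so that $w+w=w$. By \eqref{eq:D} and \eqref{eq:qg},
\[
p+d=f(p+d)=p+dD(p,d)\le p+1^*d\,q(g)\le p+w .
\]
We cannot cancel $p$, but we can use this inequality repeatedly. If $p+kd\le p+w$, then $p+(k+1)d\le p+d+w\le p+w$. By \eqref{eq:cont}, it follows that
\[
p+1^*d\ \le\ p+w\ =\ t(p+1^*d)+b+e .
\]
A third application of (A3) now gives $g\le p+1^*d\le t^*(b+e)+t^\infty\le p+e$.
\end{proof}

\section{Game-theoretic analysis}\label{sec:games}

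A \emph{game} $\Gg$ over $X$ is a finite directed graph whose terminal positions are labelled by tokens from $X$, and whose other positions belong to Verifier or Falsifier. Each infinite play is won by one of the players, and has the same winner as its suffixes.

A \emph{strategy} from $v$ is a subtree of the tree unravelling from $v$. It contains the root, one successor of each of its Verifier nodes, and all successors of each of its Falsifier nodes. We call it \emph{winning} if Verifier wins all its infinite plays. Thus finite strategies are winning, and so are the subtrees of a winning strategy. The monomial $m_\Ss$ of a strategy $\Ss$ maps each token to the number of leaves of $\Ss$ that carry it.

\begin{definition}
The \emph{value} of a strategy $\Ss$ under $\alpha\colon X\to K$ is
\[
\alpha\ext\Ss=\begin{cases}
\prod_{x\in X}\alpha(x)^{m_\Ss(x)}&\text{if $\Ss$ is finite,}\\[2pt]
\top\cdot\prod_{x\in X}\alpha(x)^{m_\Ss(x)}&\text{if $\Ss$ is infinite and winning,}\\[2pt]
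0&\text{otherwise.}
\end{cases}
\]
We write $\val_v(\alpha)$ for the sum of the values of all strategies from $v$.
\end{definition}

\para{Model-checking games.}
Let $x$ be a token, $v$ a position, and $\sigma\in\{\lfp,\gfp\}$. The game $\Gg[x\to_\sigma v]$ arises from $\Gg$ by giving each terminal labelled $x$ a single move to $v$. Verifier wins a play that takes infinitely many new moves if, and only if, $\sigma=\gfp$. Any other infinite play has a suffix that is a play of $\Gg$, and this suffix determines the winner. We say that $x$ has been \emph{closed}.

The game for a sentence $\psi$ over $A$ has the literals as tokens and is built inductively. A literal gives a single terminal. For $\lor,\exists$ we put a new Verifier position above disjoint copies of the games for the instantiated immediate subformulae. For $\land,\forall$ we use a Falsifier position. For $[\sigma R\tup x.\,\vartheta](\tup a)$, let $\tup b_1,\dots,\tup b_r$ be all tuples of the arity of $R$, and let $x_i$ be the token $R\tup b_i$. Let $\Gg_0$ be the disjoint union of the games for the $\vartheta(R,\tup b_i)$, with initial positions $v_i$, and put
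\begin{equation}\label{eq:close}
\Gg_j=\Gg_{j-1}[x_j\to_\sigma v_j]\qquad(1\le j\le r).
\end{equation}
To $\Gg_r$ we add an initial position with a single move to the $v_i$ with $\tup b_i=\tup a$.

This game has the same unravelling and the same winning plays as the usual model-checking parity game. Let $\Strat(\psi)$ be the set of strategies from its initial position.

\begin{theorem}[Sum of Strategies]\label{thm:main}
For a commutative, naturally ordered semiring $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is admissible.
\item For every $K$-interpretation $\pi$ over a finite universe and every LFP-sentence $\psi$, both sides of the equation
\[
\pi\ext\psi=\sum_{\Ss\in\Strat(\psi)}\pi\ext\Ss
\]
exist and are equal.
\end{enumerate}
In particular, the equation holds in every fully continuous semiring.
\end{theorem}

If $K$ is absorptive and fully continuous, then $\top=1$, $a^\infty=\Inf_na^n$, and sums are suprema. In this case (2) is precisely the theorem of \cite{DGNT}.

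\subsection{Examples}

\begin{example}
Consider $[\gfp Rx.\,\exists y(Exy\land Ry)](u)$ on a graph in which $u$ has a loop of value $a$ and an edge of value $b$ to a dead end. All other edge atoms have value $0$. Only the strategy that stays on the loop can have a non-zero value, so the formula evaluates to $a^\infty$.

In the Why-semiring with indeterminates $a,b$, we have $a^2=a$ and $\top=1+a+b+ab$, so $a^\infty=a+ab$. It is observed in \cite{DGNT} that no infinite path corresponds to the monomial $ab$. The theorem accounts for it as a part of the value of the loop strategy. The same strategy has value $0$ in $\N^\infty\ext{a,b}$, and value $\infty$ in $\N^\infty$ for $a=1$.

For an example with multiplicities, the finite strategies for $y=ay^2+b$ are the finite binary trees. In every admissible semiring, the greatest solution is therefore $\sum_n\frac1{n+1}\binom{2n}na^nb^{n+1}+a^\infty$.
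\end{example}

\begin{example}\label{ex:gcd}
The semiring $(\N,\gcd,\cdot,0,1)$ is absorptive. Its natural order is reverse divisibility, which is a complete lattice, so every LFP-formula has a value. Consider $[\gfp Rx.\,(Px\land Rx)\lor Qx](u)$ with $\pi(Pu)=2$ and $\pi(Qu)=3$. Its value is $\top=1$, since $\gcd(2\cdot1,3)=1$. The finite strategies have the values $2^n\cdot3$, and the infinite one has the value $2^\infty=0$. Their sum is $3$.

The infinite strategy never uses $Qu$, and the case $\pi(Qu)=0$ forces its value to be $0$. So no other valuation of infinite strategies by the literals they use would restore the equation.
\end{example}

This semiring satisfies (A1) and (A2), but not (A3). For a failure of (A2) alone, take the chain $1>a>a^2>\dots>c>0$, with maximum as addition, $ac=c$, and $c^2=0$. It satisfies (A1) and (A3) by Example~\ref{ex:adm}, and $a^\infty=c$.

\subsection{Proof of Theorem~\ref{thm:main}}

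We first prove that (1) implies (2), so let $K$ be admissible.

\subsubsection*{Finite and Infinite Strategies}

A game with positions $V$ and a valuation $\alpha$ define a polynomial map $H_\alpha$ on $K^V$. At a terminal labelled $x$, its component is the constant $\alpha(x)$. At a Verifier position it is the sum, and at a Falsifier position the product, of the components at the successors. By induction, $H_\alpha^k(0)_v$ is the total value of the strategies from $v$ whose plays have at most $k$ positions. Hence
\[
\fin_v(\alpha)=(\lfp H_\alpha)_v
\]
is the total value of all finite strategies from $v$. We further define the following elements of $\Sinf[X]$, where $\Ss$ ranges over the winning strategies from $v$:
\[
\Phi_v=\sum_{\Ss\text{ finite}}m_\Ss,\qquad
I_v=\sum_{\Ss\text{ infinite}}m_\Ss,\qquad
W_v=\Phi_v+I_v,\qquad
\Delta_{v,x}=\sum_{\substack{\Ss\text{ finite}\\ m_\Ss(x)\ge1}}m_\Ss/x .
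\]

\begin{lemma}\label{lem:split}
For every game and every valuation $\alpha$, the following hold.
\begin{enumerate}
\item $\val_v(\alpha)$ exists and equals $\fin_v(\alpha)+\ev{I_v}_\alpha$. Further, $\fin_v(\alpha)\top=\ev{\Phi_v}_\alpha$ and $\val_v(\alpha)\top=\ev{W_v}_\alpha$.
\item The tuple $\val(\alpha)$ is a fixed point of $H_\alpha$.
\item For $\gamma\colon X\to K\top$, we have $\fin_v(\alpha+\gamma)=\fin_v(\alpha)+\sum_{x}\gamma(x)\ev{\Delta_{v,x}}_{\alpha+\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The infinite strategies have total value $\ev{I_v}_\alpha\in K\top$, and finitely many of them attain it. The first claim follows by Lemma~\ref{lem:ideal}(1). Every finite sum of values of finite strategies is at most $\ev{\Phi_v}_\alpha$, so $\fin_v(\alpha)\top\le\ev{\Phi_v}_\alpha$. The converse holds monomial by monomial. The third claim follows from the first two.

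(2) The tuple $\fin(\alpha)$ is a fixed point of $H_\alpha$. At a terminal we have $I_v=0$. At a Verifier position with successors $w_i$ we have $I_v=\sum_iI_{w_i}$. At a Falsifier position we have $I_v=\sum_iI_{w_i}\prod_{j\ne i}W_{w_j}$. Now use (1) and, in the last case, Lemma~\ref{lem:ideal}(2).

(3) Lemma~\ref{lem:ideal}(2), applied to the leaves of a finite strategy $\Ss$, gives
\[
(\alpha+\gamma)\ext\Ss=\alpha\ext\Ss+\sum_{x\,:\,m_\Ss(x)\ge1}\gamma(x)\ev{m_\Ss/x}_{\alpha+\gamma}.
\]
Sum over all such $\Ss$. As in (1), the second summands attain their total on a finite set of strategies, and Lemma~\ref{lem:ideal}(1) applies.
\end{proof}

\subsubsection*{The Loop Lemma}

The next lemma says that closing one token amounts to taking one fixed point.

\begin{lemma}[Loop Lemma]\label{lem:loop}
Let $\Gg$ be a game over $X\mathbin{\dot\cup}\{x\}$, let $\Gg'=\Gg[x\to_\sigma v]$, and let primes refer to $\Gg'$. For $\alpha\colon X\to K$, put $F(y)=\val_v(\alpha[y])$ and $s=\val'_v(\alpha)$. Then $s=\sigma F$, and $\val'_w(\alpha)=\val_w(\alpha[s])$ for all positions $w$.
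\end{lemma}

\begin{proof}
Cutting a strategy of $\Gg'$ at the new moves decomposes it into \emph{pieces}, which are strategies of $\Gg$. A winning strategy of $\Gg'$ from $w$ is the same as a winning strategy $\Tt$ of $\Gg$ from $w$, its top piece, with a winning strategy of $\Gg'$ from $v$ attached below each $x$-leaf. We claim that
\begin{equation}\label{eq:I}
I'_w=I'_v\cdot\Delta_{w,x}[W'_v]+I_w[W'_v].
\end{equation}
Fix $\Tt$ and write $m_\Tt=mx^n$, where $x$ does not occur in $m$. We sum the monomials of the infinite winning strategies with top piece $\Tt$.
\begin{itemize}
\item If $\Tt$ is finite, then some attached strategy must be infinite. The sum is $m\,I'_v\,(W'_v)^{n-1}$ for $n\ge1$, and $0$ for $n=0$.
\item If $\Tt$ is infinite and $n<\infty$, the sum is $m\,(W'_v)^n$.
\item If $n=\infty$, then attaching the same $\Ss$ everywhere gives the monomial $m\,m_\Ss^\infty$. Conversely, let $\Ss'$ result from arbitrary attachments. Only finitely many of the attached strategies contain a token that occurs finitely often in $\Ss'$. If $\Ss$ is any of the others, then $m\,m_\Ss^\infty$ absorbs $m_{\Ss'}$. So the sum is $\sum_\Ss m\,m_\Ss^\infty=m\,(W'_v)^\infty$.
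\end{itemize}
Summing over $\Tt$ proves \eqref{eq:I}.

The function $f(y)=\fin_v(\alpha[y])$ is algebraic, and the associated map $\widehat H$ is the polynomial map of $\Gg'$. By Lemma~\ref{lem:lfp}, $p=\fin'_v(\alpha)$ equals $\lfp f$, and $\fin'_w(\alpha)=\fin_w(\alpha[p])$. Put $c=\ev{I'_v}_\alpha$, so that $s=p+c$ and $s\top=\ev{W'_v}_\alpha$. Lemma~\ref{lem:split}, \eqref{eq:subst}, and \eqref{eq:I} give
\[
\val_w(\alpha[s])=\fin_w(\alpha[p])+c\,\ev{\Delta_{w,x}}_{\alpha[s]}+\ev{I_w}_{\alpha[s]}=\fin'_w(\alpha)+\ev{I'_w}_\alpha=\val'_w(\alpha).
\]
In particular $F(s)=s$. It remains to show that $s$ is extremal.

\para{Least fixed points.}
Let $\sigma=\lfp$ and $F(z)\le z$. Then $f(z)\le z$, so $p\le z$. Consider an infinite winning strategy $\Ss$ of $\Gg'$ from $v$. None of its plays passes through infinitely many pieces. By K\H onig's Lemma, $\Ss$ therefore has an infinite piece. It even has an infinite piece $\Tt$ with no infinite piece below it, since otherwise some play would pass through infinitely many pieces. By K\H onig's Lemma again, all strategies attached to $\Tt$ are finite.

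As in the last two cases above, the monomial of the subtree that starts with $\Tt$ is at most $m_\Tt[\Phi'_v]$. It absorbs $m_\Ss$. Hence
\[
\alpha\ext\Ss\le\ev{I_v[\Phi'_v]}_\alpha=\ev{I_v}_{\alpha[p]}\le F(z)\le z .
\]
By Lemma~\ref{lem:ideal}(1), it follows that $c\le z$ and then $s=p+c\le z$.

\para{Greatest fixed points.}
Let $\sigma=\gfp$ and $g\le F(g)$. Let $a\in K\top$ be the sum of $\ev m_\alpha$ over all winning strategies $\Tt$ of $\Gg$ from $v$ such that $m_\Tt=mx^n$ with $n\ge1$. Attaching copies of such a $\Tt$ to all $x$-leaves forever gives an infinite winning strategy of $\Gg'$ with monomial $m^\infty$. The sum defining $a$ equals a finite subsum, so Lemma~\ref{lem:pow} gives $a^\infty\le c$.

Separating the monomials of $W_v$ that contain $x$ from the others, we find
\[
g\le\ev{W_v}_{\alpha[g]}\le ag+\ev{W_v}_{\alpha[s]}=ag+s\top .
\]
By Lemma~\ref{lem:pow}, $g\le s\top+a^\infty=s\top$. Consequently $\ev{I_v}_{\alpha[g]}\le\ev{I_v}_{\alpha[s]}\le c$, where the last step uses \eqref{eq:I}. Thus $g\le f(g)+c$.

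The function $y\mapsto f(y)+c$ is algebraic. Its approximants have the same non-constant coefficients as those of $f$, and these are at most $a$. Since $f(s)+c\le s+c=s$, its least fixed point is at most $s$. The Coinduction Lemma gives $g\le s+a^\infty=s$.
\end{proof}

\subsubsection*{The Main Proof}

We prove (2) by induction on $\psi$, for all interpretations at once. Literals, connectives, and quantifiers are covered by Lemma~\ref{lem:split}(2).

Let $\psi=[\sigma R\tup x.\,\vartheta](\tup a)$, and write $\val^j$ for values in the game $\Gg_j$ of \eqref{eq:close}. By the induction hypothesis, the update operator has the components $F_i(\tup y)=\val^0_{v_i}(\pi[\tup y])$. We show the following by induction on $j$. For all $y_{j+1},\dots,y_r$, the map $(F_1,\dots,F_j)$ in the variables $y_1,\dots,y_j$ has a $\sigma$-fixed point $\tup s$, and
\[
\val^j_w(\pi[y_{j+1},\dots,y_r])=\val^0_w(\pi[\tup s,y_{j+1},\dots,y_r])\qquad\text{for all } w .
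\]
This is trivial for $j=0$. For the step, fix $y_{j+2},\dots,y_r$ and regard $\tup s$ as a monotone function of $y=y_{j+1}$. By the Loop Lemma for $\Gg_j$, the function $y\mapsto F_{j+1}(\tup s(y),y)$ has a $\sigma$-fixed point $t$, and the displayed equation holds for $j+1$ with the tuple $(\tup s(t),t)$.

This tuple is a fixed point of $(F_1,\dots,F_{j+1})$, and it is extremal by Beki\'c's argument \cite{Bekic}. Indeed, let $\sigma=\lfp$ and let $(\tup z,z)$ be a pre-fixed point. Then $\tup s(z)\le\tup z$, so $F_{j+1}(\tup s(z),z)\le z$. Hence $t\le z$ and $\tup s(t)\le\tup z$. The case $\sigma=\gfp$ is dual.

For $j=r$ we obtain $\tup s=\sigma F$ and $\val^r_{v_i}(\pi)=F_i(\tup s)=s_i$, as required.

\subsubsection*{The Converse}

Assume (2). Given a polynomial map $H$ on $K^n$, take the universe $\{1,\dots,n\}$. Translate each component $H_i$ into a formula $\vartheta_i$, using $\lor$ and $\land$ for the operations, atoms $Rj$ for the variables, and fresh atoms for the coefficients. Then $\vartheta=\bigvee_i(x=i\land\vartheta_i)$ has the update operator $H$. The winning strategies for $[\lfp Rx.\,\vartheta](i)$ are the finite ones. Those with fewer than $k$ occurrences of $R$-atoms on each play have total value $H^k(0)_i$. So (2) says that $\lfp H=\Sup_kH^k(0)$, which gives (A1).

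Now take the universe $\{u\}$, with $\pi(Pu)=a$ and $\pi(Qu)=b$. Since $[\gfp Rx.\,Px\land Rx](u)$ has a value, $a^\infty$ exists. The formula $[\gfp Rx.\,Px\land Rx\land Rx](u)$ has a single strategy, of value $a^\infty$. So $a^\infty$ solves $y=ay^2$, that is, $a^\infty=a\,a^\infty a^\infty=a^\infty a^\infty$. This is (A2).

Finally, $[\gfp Rx.\,(Px\land Rx)\lor Qx](u)$ has one finite strategy of value $a^nb$ for each $n$, and one infinite strategy of value $a^\infty$. Hence $\gfp(y\mapsto ay+b)=a^*b+a^\infty$, which gives (A3). This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Closure Ordinals}\label{sec:closure}

Update operators need not be continuous, even in fully continuous semirings \cite{DGNT}. So Kleene's theorem does not bound the length of their iterations. We obtain a bound by moving the discontinuous part of an iteration into $\Sinf[X]$.

\begin{theorem}\label{thm:omega}
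For a semiring $K$, the following are equivalent.
\begin{enumerate}
\item $K$ satisfies \textup{(A1)} and \textup{(A4)}.
\item All LFP-sentences have values under all $K$-interpretations, and every update operator $F$ satisfies $\lfp F=\Sup_kF^k(0)$ and $\gfp F=\Inf_kF^k(\top)$.
\end{enumerate}
In particular, all closure ordinals in fully continuous semirings are at most $\omega$.
\end{theorem}

\begin{proof}
Assume (2). Every polynomial map is an update operator, so (A1) holds. The map $(y_1,y_2)\mapsto(b+cy_2,\,ay_2)$ has the greatest fixed point $(b+ca^\infty,a^\infty)$. Stage $n+1$ of its iteration from $\top$ has the first component $b+ca^n\top$. This gives (A4).

Assume (1). Then $K$ is admissible, so Theorem~\ref{thm:main} shows that all values and fixed points exist. In the notation of \eqref{eq:close}, an update operator has the form
\[
F_i(\tup y)=f_i(\tup y)+\ev{I_{v_i}}_{\pi[\tup y]},\qquad f_i(\tup y)=\fin_{v_i}(\pi[\tup y]),
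\]
where $I$, $\fin$, and $\Delta$ below refer to $\Gg_0$. Let $X$ be the set of tokens other than $x_1,\dots,x_r$, and write $\ev\cdot$ for $\ev\cdot_\pi$. Let $\tup p=\lfp f$. By Lemma~\ref{lem:lfp}, $p_i$ is the total value of the finite strategies from $v_i$ in $\Gg_r$. Let $P_i\in\Sinf[X]$ be the sum of their monomials, so that $\tup p\top=\ev{\tup P}$. Define a monotone map $\Gamma$ on $\Sinf[X]^r$ by
\[
\Gamma_i(\tup Q)=\sum_jQ_j\cdot\Delta_{v_i,x_j}[\tup P+\tup Q]+I_{v_i}[\tup P+\tup Q].
\]
By Lemma~\ref{lem:split}(3) and \eqref{eq:subst},
\begin{equation}\label{eq:Gamma}
F(\tup p+\ev{\tup Q})=\tup p+\ev{\Gamma(\tup Q)} .
\end{equation}

\para{Least fixed points.}
Let $\tup z$ be an upper bound of the stages $\tup y_k=F^k(0)\ge f^k(0)$. We must show $\lfp F\le\tup z$. By Lemma~\ref{lem:lfp}, every finite subsum of $p_i$ is at most $(\tup y_k)_i$ for some $k$. Hence $\tup p\le\tup z$. As each $P_i$ is a finite sum, we also have $\ev{\tup P}\le\tup y_k\top$ for all large $k$.

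For such $k$, suppose that $\ev{\tup Q}\le\tup y_k$. Then $\tup y_k=\tup y_k+\ev{\tup Q}$ and $\ev{\tup P+\tup Q}\le\tup y_k\top$, so Lemma~\ref{lem:split}(3) gives $\ev{\Gamma(\tup Q)}\le F(\tup y_k)=\tup y_{k+1}$. By induction, $\ev{\Gamma^l(0)}\le\tup z$ for all $l$. The ascending sequence $\Gamma^l(0)$ stabilizes at some $\tup Q$. By \eqref{eq:Gamma} and Lemma~\ref{lem:ideal}(1), $\tup p+\ev{\tup Q}$ is a fixed point of $F$ below $\tup z$.

\para{Greatest fixed points.}
By \eqref{eq:Gamma}, $F^k(\top)=\tup p+\ev{\Gamma^k(1)}$. In $\Sinf[X]$, sums, products, and infinitary powers preserve infima of descending $\omega$-chains \cite[Sect.~5]{DGNT}. Hence $\tup Q=\Inf_k\Gamma^k(1)$ is a fixed point of $\Gamma$, and $\tup p+\ev{\tup Q}$ is a fixed point of $F$. It suffices to show that every lower bound $\tup z$ of the stages $F^k(\top)$ is at most $\tup p+\ev{\tup Q}$.

Fix $i$, and let $Q^{(j)}$ arise from $Q_i$ by replacing every exponent $\infty$ by $j$. Give $(\N^\infty)^X$ its compact product topology. The sets of monomials absorbed by $\Gamma^k(1)_i$ are closed and decrease with $k$. Their intersection is the set absorbed by $Q_i$. This lies in the set absorbed by $Q^{(j)}$, which is open. By compactness, $\Gamma^k(1)_i\le Q^{(j)}$ for some $k$. Thus $z_i\le p_i+\ev{Q^{(j)}}$ for every $j$.

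Separating finite and infinite exponents in each monomial, write $\ev{Q_i}=\sum_lc_la_l^\infty$ and $\ev{Q^{(j)}}=\sum_lc_la_l^j\top$. Each summand decreases with $j$, so $z_i\le p_i+\sum_lc_la_l^{j_l}\top$ for all choices of the $j_l$. Applying (A4) to one summand at a time gives $z_i\le p_i+\ev{Q_i}$.
\end{proof}

The proof of Proposition~\ref{prop:fc} uses only $\omega$-chains. So a greatest element and continuity for ascending and descending $\omega$-chains already give all of Theorems~\ref{thm:main}(2) and~\ref{thm:omega}(2). On the other hand, the first of these properties does not imply the second.

\begin{example}
Consider lexicographic costs: $K=\N^2\cup\{\infty\}$, with the lexicographic minimum as addition and the componentwise sum as multiplication. This semiring is absorptive, totally ordered, and fully chain-complete. Every $a\ne(0,0)$ has $a^\infty=\infty$. So (A2) holds, and $K$ is admissible by Example~\ref{ex:adm}. For $a=(0,1)$, the iteration for $\gfp(y\mapsto ay)$ runs through all elements of $K$ and has closure ordinal $\omega^2$.
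\end{example}

\section{A Closed Form in Absorptive Semirings}\label{sec:closed}

For a game over $X$ and a set $Y\subseteq X$, we say that Verifier \emph{wins from $v$ with $Y$} if she has a winning strategy from $v$ whose leaves are all labelled in $Y$. This is a Boolean question, and it is all that we need to know about the winning condition.

\begin{theorem}\label{thm:closed}
Let $K$ be absorptive and admissible, let $\Gg$ be a game with $n$ positions, and let $\alpha\colon X\to K$. Put $u_v=\sum_Y\prod_{x\in Y}\alpha(x)^\infty$, where $Y$ ranges over the sets with which Verifier wins from $v$. Then $\val(\alpha)=H_\alpha^n(\tup u)$.
\end{theorem}

\begin{proof}
Each summand of $u_v$ is at most the value of a winning strategy from $v$. So $\tup u\le\val(\alpha)$, and $H_\alpha^n(\tup u)\le\val(\alpha)$ by Lemma~\ref{lem:split}(2).

Conversely, let $\Ss$ be a winning strategy from $v$. Let $Y$ be the set of tokens that it uses infinitely often, and let $e=\prod_{x\in Y}\alpha(x)^\infty$. Consider the winning strategies from $v$ that use each token outside $Y$ at most as often as $\Ss$ does. The \emph{core} of such a strategy is the finite set of nodes whose subtree has a leaf labelled outside $Y$. Choose one, $\Ss'$, with a smallest core.

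No position repeats on a path in this core, since replacing the upper subtree by the lower one would shrink the core. So no node at depth $n$ is in the core, and the position $w$ of such a node satisfies $u_w\ge e$. Cut $\Ss'$ at depth $n$. As $e^2=e\le1$, we see that $H_\alpha^n(\tup u)_v$ is at least $e$ times the product of the values of the leaves at depth less than $n$. Since $e\,\alpha(x)=e$ for $x\in Y$, this is at least $\alpha\ext\Ss$.
\end{proof}

Values depend only on the unravelling of a game. By Theorem~\ref{thm:main}, we can thus compute $\pi\ext\psi$ by applying the closed form to the usual model-checking parity game.

\begin{corollary}
Let $\Gg$ be a parity game with $n$ positions. Suppose that a monotone Boolean circuit of size $s$ maps each $Y$ to the set of positions from which Verifier wins with $Y$. Then a single circuit with $s+O(n^3)$ operations $+$, $\cdot$, and ${}^\infty$ computes $\val(\alpha)$ in all absorptive admissible semirings. In particular, $n^{O(\log n)}$ operations always suffice.
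\end{corollary}

\begin{proof}
By (A2) and Lemma~\ref{lem:pow}, the elements $a^\infty$ form a bounded distributive lattice under $+$ and $\cdot$. Monotone circuits for the same Boolean function agree in every such lattice. So the given circuit computes $\tup u$ from the inputs $\alpha(x)^\infty$. The $n$ applications of $H_\alpha$ take $O(n^3)$ further operations.

There are deterministic safety automata with $n^{O(\log n)}$ states that have the following property \cite{Calude,Czer}. They accept the priority sequences of all infinite paths in graphs with at most $n$ vertices and only even cycles, and they reject all sequences that violate the parity condition. By positional determinacy, the product of $\Gg$ with such an automaton is a safety game with the same winner, for every $Y$. Iterating the equations of this safety game gives a monotone circuit of size $n^{O(\log n)}$.
\end{proof}

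Conversely, a circuit that is correct in all these semirings is correct in the Boolean one, where $a^\infty=a$. So the two circuit complexities agree up to the additive term $O(n^3)$.

If $K$ is totally ordered, as the tropical and Viterbi semirings are, then any algorithm for parity games can be used. Indeed, $u_v$ is the largest $t\in\{1\}\cup\{\alpha(x)^\infty : x\in X\}$ such that Verifier wins from $v$ with $\{x:\alpha(x)^\infty\ge t\}$, or $0$ if there is none. Only the tokens that occur in $\Gg$ matter, so at most $n+1$ Boolean games have to be solved. Polynomial-time algorithms for these have recently been announced, see \cite{Comin} and the references there.

\section{Related Work}

The closest work is that of Dannert, Grädel, Naaf, and Tannen \cite{DGNT}. Their proof compares truncated strategies with the stages of an iteration in $\Sinf[X]$, and transfers the result by a universal property. We do not use their sum-of-strategies theorem, but we borrow two of their ideas. One is the choice of a substrategy that avoids all finitely used tokens, in the proof of \eqref{eq:I}. The other is the approximation of infinite exponents by finite ones, in the proof of Theorem~\ref{thm:omega}.

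Naaf \cite{Naaf} shows that a polynomial system in $n$ variables over an absorptive, fully continuous semiring has the least solution $H^n(0)$ and the greatest solution $H^n(H^n(1)^\infty)$. He also solves such systems by eliminating variables one at a time, and discusses an axiomatization of the infinitary power in the absorptive setting. See also his dissertation on the subject \cite{Thesis}. Grädel, Lücking, and Naaf \cite{GLN} treat Büchi games and prove that absorption-dominant winning strategies are persistent. The shortening of strategies in Theorem~\ref{thm:closed} follows the arguments of \cite{Naaf,GLN}. Quasipolynomial methods for nested fixed points over finite lattices are given by Hausmann and Schröder \cite{HS}.

For idempotent semirings, (A3) is the coinduction axiom of Cohen's omega algebra \cite{Cohen}. The Coinduction Lemma is a counterpart, for greatest fixed points, of the algebraic form of Parikh's Theorem due to Pilling \cite{Pilling} and to Hopkins and Kozen \cite{HK}. They reduce least solutions of polynomial systems to linear ones in commutative idempotent semirings. Our use of \eqref{eq:q} adapts their way of moving a starred factor out of a polynomial. The last step of our proof is what dispenses with idempotence.

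\section{Conclusion and Outlook}

We have determined the naturally ordered commutative semirings in which the value of every LFP-sentence is the sum of the values of its strategies. Absorption is not needed, and alternation imposes no condition beyond those of unnested formulae. Together with Lemma~\ref{lem:split}, the result also describes the provenance of a sentence without absorption. It consists of a formal power series, which counts the finite strategies, and a generalized absorptive polynomial, which records the infinite ones. This pair determines the value in every admissible semiring.

As in \cite{DGNT}, all universes here are finite. Our proofs use this through Dickson's Lemma and by closing tokens one at a time. A corresponding characterization for infinite structures would have to include laws for infinite products, and we leave it open.

\end{document}
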